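\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hf}{\tfrac12}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf The String Equation of the BKP Hierarchy:\\ Obstruction, Solutions and $W$-Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
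\maketitle

\begin{abstract}
We prove that the string equation imposed on the $p$-reduced BKP hierarchy by van de Leur and by Shen and Tu has no solution for any $p\geq3$. We then study the weaker equation $[L^N,P]=1$ in which only $\pa L^N$ and $\pa P$ are required to be differential operators. It is shown to be equivalent to an explicit system of $W$-constraints. All the constants are found in closed form, and the system cannot be enlarged. When the orders of $L^N$ and $P$ are coprime, solutions exist and form an affine space whose dimension we compute. The results apply to three twisted series of Drinfeld-Sokolov hierarchies and to the series $B_n^{(1)}$.
\\ \\
PACS: 02.30.Ik\\ \\
Keywords: BKP hierarchy, string equation, $W$-constraints, Kac-Schwarz operators, $p$-$q$ duality, Sato Grassmannian.
\end{abstract}

\section{Introduction}
For the reductions of the KP hierarchy the string equation is well understood. It implies $W$-constraints on the tau function \cite{AM92,FKN1}. Its solutions correspond to points of the Sato Grassmannian that are stable under two operators in the spectral parameter \cite{KS91,S91}, and these two operators generate the stabilizer of the point \cite{AMSM}. The $W$-constraints of the topological solution extend to all simply laced types, where they determine the tau function \cite{BM,LYZ}. Type $D$ has also been treated by Lax operators and by two-component Grassmannians \cite{DK,L14,CM,AlM}.

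For the $p$-reduced BKP hierarchy, with $p$ odd, van de Leur \cite{L96} and Shen and Tu \cite{ST} deduced $W$-constraints from a string equation $\mathbf{L}_{-1}\tau=0$, which gives $[L^p,P]=1$ with $P$ a differential operator. The existence of solutions was left open in \cite{ST}. Later work on Drinfeld-Sokolov hierarchies found that in the twisted types the Virasoro symmetries begin at $\mathbf{L}_0$ \cite{LWZ}. Accordingly, it is remarked in \cite{LWZZ} that these hierarchies have no analogue of the string equation and no notion of topological solution. The substitute used in \cite{LWZ} is the similarity equation given by $\mathbf{L}_0$, which implies the Virasoro constraints with nonnegative modes. For the Gelfand-Dickey hierarchy, $W$-constraints were derived from a similarity equation in \cite{YZ}.

In this paper we first settle the existence problem of \cite{ST}. The answer is negative (Theorem \ref{nogo} and Corollary \ref{nogo2}), so the hypotheses of the $W$-constraint theorems in \cite{L96,ST} are never satisfied. We then weaken them, asking only that $\pa L^N$ and $\pa P$ be differential operators, where $N$ may have either parity. For this equation we prove the following.
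\begin{itemize}
\item It is equivalent to a system of $W$-constraints of all spins, with explicit constants. Outside two trivial cases, a solution is an eigenvector of no other element of $W^B_{1+\infty}$ (Theorem \ref{main}).
\item It has a duality which exchanges $L^N$ and $P$ (Proposition \ref{dual}).
\item For coprime orders it has solutions, and they are parametrized by an affine space of explicit dimension (Theorem \ref{exist}).
\item When $\pa L^N$ is differential and $P$ is a differential operator of order one or two, the solution is unique. At the topological point it is determined among all power series by one linear equation (Corollary \ref{top}).
\end{itemize}
For $B_n^{(1)}$ our equation is the usual string equation, and the topological solution is known \cite{LRZ,CW}. Our contribution in that case is the linear constraints, their completeness and the duality. For $A_{2n}^{(2)}$, $A_{2n-1}^{(2)}$ and $D_n^{(2)}$ the equation selects special similarity solutions, and for $A_{2n-1}^{(2)}$ it singles out a canonical one.

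Section 2 fixes the notation for the BKP hierarchy. Section 3 relates operators in the spectral parameter to operators on the tau function, and expresses their eigenvalues as traces. Section 4 contains the obstruction and introduces the weaker string equation. The $W$-constraints are established in section 5. In section 6 we construct all solutions in the Grassmannian, and section 7 gives some concluding remarks.

\section{BKP hierarchy}
The facts recalled here are standard \cite{DJKM,S89}, and the notation is close to that of \cite{ST}. Pseudo-differential operators have coefficients in $\C[[t]]$, where $t=(t_1=x,t_3,t_5,\dots)$. This covers analytic solutions by expansion at a regular point. We write $A_\pm$ for the differential and integral parts of $A$ and $A^*$ for its formal adjoint, and we put
\[
A^\dagger=\pa^{-1}A^*\pa .
\]
For a differential operator $A$, the function $A(1)$ is its coefficient of order zero. If $A$ and $B$ are differential, then $A=A(1)+A_1\pa$ and $B=B^*(1)+\pa B_1$ with $A_1,B_1$ differential. Hence
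\begin{equation}
(A\pa^{-1}B)_-=A(1)\,\pa^{-1}B^*(1),\qquad (A^\dagger)_-=-\pa^{-1}A(1)_x .
\label{neg}
\end{equation}

The BKP hierarchy is
\[
\pa_nL=[(L^n)_+,L]\quad(n\mbox{ odd}),\qquad L=\pa+u_1\pa^{-1}+\cdots,\qquad L^\dagger=-L .
\]
Every such $L$ with coefficients in $\C[[x]]$ is the initial value of a unique solution. One has $L=W\pa W^{-1}$ with $W^\dagger=W^{-1}$ and $\pa_nW=-(L^n)_-W$. The wave function and the tau function are related by
\[
w(t,z)=We^{\xi(t,z)}=\frac{X_B(z)\tau(t)}{\tau(t)},\qquad X_B(z)=e^{\xi(t,z)}G(z),
\]
where $\xi(t,z)=\sum t_nz^n$ and $G(z)=\exp(-2\sum z^{-n}\pa_n/n)$, the sums being over odd $n>0$. We always normalize $\tau(0)=1$. Multiplying $w$ by $e^{\theta(z)}$, with $\theta$ an odd series in $z^{-1}$, gives another wave function of the same $L$.

Let $H=\C((z^{-1}))=H_+\oplus H_-$, with $H_+=\C[z]$ and $H_-=z^{-1}\C[[z^{-1}]]$. It carries the symmetric form
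\[
(f,g)=\res_z z^{-1}f(z)g(-z),
\]
and the bilinear identity reads $(w(t,z),w(t',z))=1$. The Taylor coefficients of $w$ in $t$ span a subspace $V\subset H$, with basis $\pa^kw|_{t=0}$, $k\geq0$. The map $\tau\mapsto V$ is a bijection from the set of tau functions onto
\[
Gr^B=\{V\subset H\;|\;V\oplus H_-=H,\ V^\perp\subset V\}.
\]
Put $w_0=w(0,z)$ and $\varepsilon(v)=(w_0,v)$. Then $(v,v')=\varepsilon(v)\varepsilon(v')$ on $V$. The space $V^\perp$ is the kernel of $\varepsilon$ in $V$, and it has the basis $\pa^kw|_{t=0}$, $k\geq1$.

\section{Additional symmetries and vertex operators}
Let $D=z\pa_z$. We denote by $\cE$ the algebra of operators $a=\sum_{k\leq K}z^kf_k(D)$ on $H$ with polynomial $f_k$, and by $\cD$ the subalgebra of finite sums. The term $z^kf_k(D)$ is said to have degree $k$. The adjoint with respect to $(\,,)$ is given by $z^\dagger=-z$ and $D^\dagger=-D$, and $a$ is called \emph{skew} if $a^\dagger=-a$. The algebra $W^B_{1+\infty}$ is a central extension of the Lie algebra of skew elements of $\cD$.

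The Orlov-Schulman operator $M=W(\sum nt_n\pa^{n-1})W^{-1}$ satisfies $M^mL^lw=z^l\pa_z^mw$ and $(ML)^\dagger=-ML$. Thus each $a\in\C((z^{-1}))[D]$ determines a pseudo-differential operator $A$ with $aw=Aw$. This correspondence reverses products and respects $\dagger$. Moreover,
\begin{equation}
\begin{aligned}
aV\subset V&\iff A_-=0,\\
aV^\perp\subset V&\iff(\pa A)_-=0,\\
aV\subset V^\perp&\iff A_-=0\mbox{ and }A(1)=0 .
\end{aligned}
\label{dict}
\end{equation}
Indeed, the Taylor coefficients of $A_+w$ lie in $V$, whereas a lowest nonzero Taylor coefficient of $A_-w$ lies in $H_-$. This gives the first line. The other two follow from $a\pa w=\pa Aw$ and $\varepsilon(w)=1$. The argument also works at $t_3=t_5=\cdots=0$, so it is enough to check the right-hand sides there.

Write $X_B(z)=\sum_k\phi_kz^k$. If $\deg t_n=n$, then $\phi_k$ raises the degree by $k$. Hence $\phi[f]=(X_B(z),f(z))$ acts on $\C[[t]]$ for every $f\in H$. These are the neutral fermions of \cite{DJKM}:
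\begin{equation}
\phi[f]\phi[g]+\phi[g]\phi[f]=2(f,g),\qquad \phi[f]\tau=(w,f)\tau .
\label{cliff}
\end{equation}
In particular $\phi[v]\tau=\varepsilon(v)\tau$ for $v\in V$, and $\phi[f]\tau=0$ if and only if $f\in V^\perp$.

The generators used in \cite{ST} are the coefficients of
\begin{align*}
Z_B(\la,\mu)&=\frac12\,\frac{\mu+\la}{\mu-\la}\left(e^{\xi(t,\mu)-\xi(t,\la)}G(-\la)G(\mu)-1\right)\\
&=\sum_{m\geq0}\frac{(\mu-\la)^m}{m!}\sum_{l\in\Z}\la^{-m-l}Z_l^{(m+1)} .
\end{align*}
We define a linear map $a\mapsto\hat a$ on $\cE$ by sending $z^{m+l}\pa_z^m$ to $\hf Z_l^{(m+1)}$. This operator lowers the degree by $l$, so $\hat a$ acts on $\C[[t]]$. For example $\hat D=\sum nt_n\pa_n$, and $\widehat{z^n}=\pa_n$ for odd $n>0$. Write $:\!A\!:\;=A-(A\cdot1)|_{t=0}$ for an operator $A$ quadratic in the fermions. Since $2Z_B(\la,\mu)=\;:\!X_B(\mu)X_B(-\la)\!:$, we have
\begin{equation}
\hat a=\frac14\sum_{j\in\Z}:\!\phi[(-z)^{-j}]\,\phi[az^j]\!:,\qquad
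[\hat a,\phi[f]]=-\phi[af]\quad\mbox{for skew }a .
\label{quant}
\end{equation}

Let $T(z)=\sum T_nz^n$ be an odd polynomial. For $a\in\cD$, let $\hat a_T$ be the result of substituting $t_n+T_n$ for $t_n$ in $\hat a$. The formula for $Z_B$ shows that
\begin{equation}
\hat a_T=\widehat{e^{-T}ae^{T}}+(\hat a\cdot1)|_{t=T} .
\label{shift}
\end{equation}
The last term is a constant, and it vanishes if $a\in\C[D]$.

To compute eigenvalues we use traces in the manner of Tate \cite{Tate}. Let $\cI$ be the space of operators $b$ on $H$ with $b(z^{-n}H_-)=0$ and $bH\subset z^nH_-$ for some $n$. In the basis $z^j$ such an operator has finitely many nonzero diagonal entries, and $\tr b$ denotes their sum. It is the usual trace if $b$ has finite rank. For $a\in\cE$ both $ab$ and $ba$ lie in $\cI$. Their traces agree, because the sum $\sum a_{ij}b_{ji}$ is finite. Let $\pi_V$ and $\pi_+$ be the projections along $H_-$ onto $V$ and $H_+$. Then $\pi_V-\pi_+\in\cI$, and we put
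\[
\chi(a)=\tr\big((\pi_V-\pi_+)a\big).
\]
The first assertion below is a form of the Adler-Shiota-van Moerbeke correspondence for BKP \cite{L95,Tu07}. We include a proof because we need the eigenvalue.

\begin{proposition}\label{eigen}
Let $a\in\cE$ be skew. Then $aV\subset V$ if and only if $\hat a\tau\in\C\tau$. In this case $aV\subset V^\perp$ and
\[
\hat a\tau=-\hf\chi(a)\tau .
\]
\end{proposition}
\begin{proof}
If $\hat a\tau\in\C\tau$, then $\phi[av]\tau=-[\hat a,\phi[v]]\tau=0$ for $v\in V$. Thus $aV\subset V^\perp$.

Conversely, let $aV\subset V$. Then $aV^\perp\subset V^\perp$, since $a$ is skew. By (\ref{quant}), the series $\rho=\hat a\tau-(\hat a\tau)(0)\,\tau$ is annihilated by $\phi[v]$ for all $v\in V^\perp$. Suppose that $\rho\neq0$, and let $\rho_0$ be its lowest homogeneous part. The space $V^\perp$ contains an element with leading term $z^k$ for each $k\geq1$, so $\phi_{-k}\rho_0=0$ for all $k\geq1$. Hence $G(z)\rho_0=e^{-\xi}X_B(z)\rho_0$ contains no negative power of $z$, that is, $G(z)\rho_0=\rho_0$. So $\rho_0$ is constant, which contradicts $\rho(0)=0$.

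It remains to find $(\hat a\tau)(0)$. Write $g=\pi_Vg+g_-$. Since $\phi[g_-]$ raises the degree, (\ref{cliff}) gives
\[
(\phi[f]\phi[g]\tau)(0)=(w_0,f)(w_0,g)+2(f,g)-2(f,\pi_Vg).
\]
Subtract the same identity for $\tau=1$ and insert the result in (\ref{quant}). We obtain
\[
4(\hat a\tau)(0)=(w_0,aw_0)-(1,a\cdot1)-2\chi(a).
\]
The first two terms vanish because $a$ is skew.
\end{proof}

\section{Reduced BKP and string equation}
We shall use Schur's lemma: an operator with coefficients in $\C[[x]]$ that commutes with $L^N$ has the form $g(L)$ with $g\in H$. Throughout, $\eta=(-1)^N$ and $\La=z^N$. Applying $\dagger$ shows that
\begin{equation}
[L^N,P]=1\quad\Longrightarrow\quad[L^N,-\eta P^\dagger]=1 .
\label{flip}
\end{equation}

\begin{theorem}\label{nogo}
Let $N\geq2$, and let $L$ be a BKP Lax operator such that $L^N$ is differential. Then there is no differential operator $P$ with $[L^N,P]=1$.
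\end{theorem}
\begin{proof}
Suppose that $P$ exists, and set $t_3=t_5=\cdots=0$. Since $(L^N)^\dagger=\eta L^N$ is differential, (\ref{neg}) shows that $c=L^N(1)$ is constant. Thus $L^N-c=K\pa$ with $K$ differential. By (\ref{flip}) we have $P+\eta P^\dagger=g(L)$ for some $g\in H$. Now $(L^N-c)P^\dagger=KP^*\pa$, so $h(L)$ is differential for $h=(\La-c)g$.

The operator $P$ differs from $ML^{1-N}/N$ by a series in $L$. Therefore $[h(L),P]=(dh/d\La)(L)$, and all derivatives of $h$ with respect to $\La$ give differential operators. If $h$ were not a polynomial in $\La$, a high derivative would be a nonzero series of negative degree. Hence $h\in\C[\La]$, and $g\in\gamma(\La-c)^{-1}+\C[\La]$ for some constant $\gamma$. The integral part of $P+\eta P^\dagger=g(L)$ now reads
\[
-\eta\,\pa^{-1}P(1)_x=\gamma(L^N-c)^{-1}.
\]
The left side is zero or of order $-1$, and the right side is zero or of order $-N$. So both vanish, and $P(1)$ is constant. But then $[L^N,P](1)=0$, a contradiction.
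\end{proof}

The cases $N=p$ and $N=2p$ exclude the string equation and the pre-string equation of \cite{ST}. In that paper the variables $t_p,t_{3p},\dots$ are eventually set to zero in the constraints. This does not remove the obstruction. The lowest Virasoro operator of \cite{L96,ST} is $\mathbf{L}_{-1}=\hat a/2p$, where
\[
a=z^{-2p}(D-p),\qquad \hat a=\frac14\sum_{i+j=2p}ij\,t_it_j+\sum_n(n+2p)t_{n+2p}\pa_n .
\]

\begin{corollary}\label{nogo2}
Let $p\geq3$ be odd, and let $\tau$ be a BKP tau function independent of $t_p,t_{3p},\dots$. There is no shift $T$ and no constant $c$ for which $\hat a_T\tau=c\tau$ holds at $t_p=t_{3p}=\cdots=0$.
\end{corollary}
\begin{proof}
Suppose otherwise. The variables $t_{jp}+T_{jp}$ enter $\hat a_T\tau$ only through the term $p^2(t_p+T_p)^2\tau/4$. After changing $c$ we may therefore take all $T_{jp}=0$, and then $\hat a_T\tau=(c+p^2t_p^2/4)\tau$. Put $b=e^{-T}ae^T$. For $v\in V$, (\ref{quant}) and (\ref{shift}) give
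\[
\phi[bv]\tau=\frac{p^2}{4}\,[\phi[v],t_p^2]\,\tau .
\]
Use $X_B(z)t_p=(t_p-2z^{-p}/p)X_B(z)$ and set $t_3=t_5=\cdots=0$. The result is $(w,bv)=(w,z^{-2p}v)$, so $(b-z^{-2p})V\subset V^\perp$. Also $z^pV\subset V$, because $\pa_p\tau=0$. Hence $b_1=z^p(b-z^{-2p})/p$ preserves $V$, and $[b_1,z^p]=1$. By (\ref{dict}) this contradicts Theorem \ref{nogo}.
\end{proof}

The obstruction arises because $\dagger$ does not preserve the class of differential operators. It does preserve the class of operators $A$ with $\pa A$ differential, since $\pa A^\dagger=-(\pa A)^*$. We therefore take as the \emph{string equation}
\begin{equation}
[L^N,P]=1,\qquad(\pa L^N)_-=0,\qquad(\pa P)_-=0 .
\label{string}
\end{equation}
Pseudo-differential operators of a similar form occur in the $D$-series models of \cite{DK}. By (\ref{flip}) we may replace $P$ by $(P-\eta P^\dagger)/2$. From now on we assume that $P^\dagger=-\eta P$ and that $P$ has order $q\geq1$. Then $r=N+q$ is odd.

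For an odd polynomial $T$ of degree $r$ we introduce the Kac-Schwarz operators
\[
S=\frac1N\big(D+zT'(z)\big),\qquad Y=\La^{-1}(S-\hf).
\]
Their leading terms are $\kappa z^r$ and $\kappa z^q$, where $\kappa=rT_r/N$. In particular $Y$ and all $S-\mu$ with $\mu\in\C$ are bijective on $H$. We have $S^\dagger=-S$, $Y^\dagger=(-1)^qY$ and
\begin{equation}
\La Y=S-\hf,\quad Y\La=S+\hf,\quad S\La=\La(S+1),\quad SY=Y(S-1).
\label{rel}
\end{equation}

\begin{proposition}\label{types}
Suppose that (\ref{string}) holds at $t_3=t_5=\cdots=0$. Then exactly one of $L^N$ and $P$ is differential. After subtracting a constant from that operator and choosing the wave function suitably, we have $Pw=Yw$ there for some $T$ of degree $r$, and $V$ satisfies one of the conditions
\[
\begin{array}{ll}
\mbox{type I:}&\La V\subset V^\perp,\quad YV^\perp\subset V;\\[2pt]
\mbox{type II:}&YV\subset V^\perp,\quad \La V^\perp\subset V.
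\end{array}
\]
Conversely, any $V\in Gr^B$ of either type gives a solution of (\ref{string}) for all $t$.
\end{proposition}
\begin{proof}
The differential operators $A=\pa L^N$ and $B=\pa P$ satisfy $A^*=-\eta A$, $B^*=\eta B$ and $A\pa^{-1}B-B\pa^{-1}A=\pa$. By (\ref{neg}), the residue of the last identity is $2\eta A(1)B(1)=0$. Since $\C[[x]]$ is a domain, $A(1)=0$ or $B(1)=0$. By (\ref{neg}) again, $L^N$ or $P$ is differential.

A differential operator $C$ with $C^\dagger=\pm C$ has $C(1)$ constant, and this constant is zero for the minus sign. If both $L^N$ and $P$ were differential we would get $[L^N,P](1)=0$. So exactly one is, and we subtract its constant term $c$. In the case of $L^N$ this replaces $L$ by the BKP operator $(L^N-c)^{1/N}$.

By Schur's lemma $P=ML^{1-N}/N-L^{-N}/2+g(L)$ with $g\in H$. The condition $P^\dagger=-\eta P$ says that $z^Ng$ is odd. Write $Nz^Ng=zT'+z\theta'$, where $T$ is an odd polynomial and $\theta\in H_-$ is odd. Then $T$ has degree $r$, and $Pw=Yw$ once $w$ is replaced by $e^\theta w$. The remaining statements follow from (\ref{dict}) and (\ref{rel}).
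\end{proof}

We write $\Sigma_{\rm I}(N,T)$ and $\Sigma_{\rm II}(N,T)$ for the subsets of $Gr^B$ defined by the two conditions. The operator $L^N$ is the scalar Lax operator of the following Drinfeld-Sokolov hierarchy \cite{DS}. These names are not used in the proofs.
\[
\begin{array}{l|cc}
&N\mbox{ odd}&N\mbox{ even}\\ \hline
\mbox{type I}&A^{(2)}_{N-1}&D^{(2)}_{N/2}\\[2pt]
\mbox{type II}&A^{(2)}_{N}&B^{(1)}_{N/2}
\end{array}
\]
Type I with $N=p$ odd keeps the $p$-reduction of \cite{ST} and weakens the condition on $P$. Type II with $N=2p$ keeps the pre-string equation of \cite{ST} and weakens the reduction.

For example, in the Sawada-Kotera case take
\[
L^3=\pa^3+3u\pa,\qquad P=\pa^2+2u-\pa^{-1}u_x .
\]
Then $[L^3,P]=2E-\pa^{-1}E_x$ with $E=u_{xxx}+3uu_x$. So (\ref{string}) becomes the first Painlev\'e equation $u_{xx}+\frac32u^2=\frac12x+\mbox{const}$.

\section{String equation as a system of $W$-constraints}
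Fix $N$, $T$ and the type. Put $\sigma=1$ for type I and $\sigma=-1$ for type II. Let $j\in\Z$, and let $f$ be a polynomial with $f(-s)=-\eta^jf(s)$. This is the condition for
\[
a_j[f]=z^{jN}f\!\left(\frac DN+\frac j2\right)
\]
to be skew. We define an operator of spin $\deg f+1$ by
\[
\bW_j[f]=\widehat{a_j[f]}_T+\delta_{j,0}\,c(f),
\]
where the linear functional $c$ is given by
\begin{equation}
\sum_{m\geq0}c(s^m)\frac{y^m}{m!}=\frac14\left(\coth\frac{y}{2N}-\frac{N}{\sinh(y/2)}-\sigma\tanh\frac y4\right).
\label{const}
\end{equation}
We call $(j,f)$ \emph{admissible} if, in addition, $f$ vanishes on the set $\Omega_j$. Here $\Omega_0$ is empty, and for $m\geq1$
\[
\begin{array}{l|cc}
&\Omega_m&\Omega_{-m}\\ \hline
\mbox{type I}&\emptyset&\{-\frac m2+\frac i2\;|\;0\leq i\leq2m\}\\[3pt]
\mbox{type II}&\{-\frac m2+i\;|\;0\leq i\leq m\}&\{-\frac{m-1}2+i\;|\;0\leq i\leq m-1\}
\end{array}
\]

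\begin{theorem}\label{main}
Let $\tau$ be a BKP tau function and let $V$ be its point of $Gr^B$.

(a) $V$ solves the string equation of the given type if and only if
\begin{equation}
\bW_j[f]\,\tau=0\quad\mbox{for all admissible }(j,f).
\label{Wc}
\end{equation}

(b) Let $V$ be a solution, and in type I assume $N\geq3$. If $a\in\cD$ is skew and $\hat a_T\tau\in\C\tau$, then $a$ is a linear combination of the $a_j[f]$ with $(j,f)$ admissible.
\end{theorem}

In the two cases omitted from (b) the only solution is $\tau=1$, as we shall see in section 6. The proof needs some preparation.

Two subspaces of $H$ are \emph{commensurable} if their intersection has finite codimension in both. For commensurable $S$-stable subspaces $U_1,U_2$ with intersection $U$, put
\[
[U_1:U_2]=\tr_{U_1/U}e^{yS}-\tr_{U_2/U}e^{yS}.
\]
This is an integer combination of exponentials $e^{\mu y}$, with nonnegative coefficients if $U_2\subset U_1$. It satisfies $[U_1:U_2]+[U_2:U_3]=[U_1:U_3]$.

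Assume $SV\subset V$. Let $b_1,b_2$ be bijective operators on $H$ with $Sb_i=b_i(S+k_i)$ and with $b_iV$ commensurable with $V$. Then
\begin{equation}
[V:b_1b_2V]=[V:b_1V]+e^{k_1y}[V:b_2V].
\label{cocycle}
\end{equation}
The space $V/(S-\mu)V$ has dimension $r$, so
\begin{equation}
[V:(S-\mu)V]=re^{\mu y}.
\label{Smu}
\end{equation}

\begin{lemma}\label{trace}
Suppose that $SV\subset V$ and that $\La V$ is commensurable with $V$. Then $F(y)=\sum_{m\geq0}\chi(S^m)y^m/m!$ is given by
\[
F(y)=\frac{1}{e^{y/N}-1}-\frac{[V:\La V]}{e^y-1}.
\]
\end{lemma}
\begin{proof}
Let $g$ be a polynomial and let $U=V\cap\La V$. Choose a complement $E$ of $U$ in $V$, and let $\pi_U$ be the projection onto $U$ along $E\oplus H_-$. Let $\pi$ be either $\pi_V$ or $\La\pi_V\La^{-1}$, and let $U_1$ be its image, which is $V$ or $\La V$. Then $\pi-\pi_U\in\cI$. Its image consists of elements of $U_1$ of bounded degree, so it has finite rank. The operator $(\pi-\pi_U)g(S)$ maps $H$ into $U_1$, vanishes on $U$ and induces $g(S)$ on $U_1/U$. Its trace is therefore $\tr_{U_1/U}g(S)$. Subtracting the two cases gives
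\[
\tr\big((\pi_V-\La\pi_V\La^{-1})g(S)\big)=\tr_{V/U}g(S)-\tr_{\La V/U}g(S).
\]
On the other hand,
\[
\pi_V-\La\pi_V\La^{-1}=(\pi_V-\pi_+)-\La(\pi_V-\pi_+)\La^{-1}+(\pi_+-\La\pi_+\La^{-1}).
\]
The last term is the projection onto the span of $1,\dots,z^{N-1}$, and $S$ is triangular with diagonal entries $i/N$. So the same trace equals
\[
\chi(g(S))-\chi(g(S+1))+\sum_{i=0}^{N-1}g(i/N).
\]
Taking for $g$ the Taylor coefficients in $y$ of $e^{ys}$, we obtain $[V:\La V]=(1-e^y)F(y)+\sum_{i=0}^{N-1}e^{iy/N}$.
\end{proof}

To treat both types together, put
\[
(X,X^\vee,p)=\left\{\begin{array}{ll}(\La,Y,N)&\mbox{in type I},\\(Y,\La,q)&\mbox{in type II},\end{array}\right.\qquad R=\sigma S .
\]
Thus $p$ is the order of whichever of $L^N$ and $P$ is differential, and $X^\dagger=(-1)^pX$. By (\ref{rel}),
\[
RX=X(R+1),\qquad XX^\vee=\sigma(R-\hf),\qquad X^\vee X=\sigma(R+\hf).
\]
The string equation reads $XV\subset V^\perp$, $X^\vee V^\perp\subset V$. It is therefore equivalent to
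\begin{equation}
RV\subset V,\qquad XV\subset V^\perp,\qquad(R-\hf)V^\perp\subset XV .
\label{strR}
\end{equation}
By Proposition \ref{eigen}, the first of these inclusions implies $RV\subset V^\perp$.

\begin{lemma}\label{F}
Suppose that $V$ is stable under $R$ and $X$, and that the eigenvalues of $R$ on $V/XV$ lie in $\{0,\hf,1\}$. Let $n_0$ and $n_1$ be the multiplicities of $0$ and $1$. Then
\begin{equation}
e^{-y/2}[V:\La V]=N+\sigma n_0(e^{-\sigma y/2}-1)+\sigma n_1(e^{\sigma y/2}-1)
\label{char}
\end{equation}
and
\begin{equation}
F(y)=\frac12\left(\coth\frac y{2N}-\frac N{\sinh(y/2)}-\sigma(n_0+n_1)\tanh\frac y4\right).
\label{Fy}
\end{equation}
\end{lemma}
\begin{proof}
Since $\dim V/XV=p$, we have
\[
[V:XV]=n_0+(p-n_0-n_1)e^{\sigma y/2}+n_1e^{\sigma y}.
\]
In type I this is (\ref{char}). In type II the space $\La YV=(S-\hf)V$ has finite codimension in both $V$ and $\La V$. Then (\ref{cocycle}) and (\ref{Smu}) give $[V:\La V]=re^{y/2}-e^y[V:YV]$, which is again (\ref{char}). Substitution in Lemma \ref{trace} yields the right side of (\ref{Fy}) plus the constant $(n_0-n_1-1)/2$. This constant equals $F(0)=\tr(\pi_V-\pi_+)=0$.
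\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the subspace
\[
\cA=\bigoplus_{m\geq0}X^m\C[R]\ \oplus\ \bigoplus_{m\geq1}(X^\vee R)^m\C[R]
\]
of $\cD$, and note that $(X^\vee R)^m=\sigma^mX^{-m}\prod_{i=0}^{2m-1}(R-\frac i2)$. By (\ref{rel}) we can also write $\cA=\bigoplus_{j\in\Z}\La^jh_j(S)\C[S]$, where $h_0=1$ and, for $m\geq1$,
\begin{equation}
\begin{array}{lll}
\mbox{type I:}&h_m=1,&h_{-m}=\prod_{i=0}^{2m-1}(s-\frac i2);\\[4pt]
\mbox{type II:}&h_m=\prod_{i=0}^{m-1}(s+i),\quad&h_{-m}=\prod_{i=0}^{m-1}(s-i-\frac12).
\end{array}
\label{hj}
\end{equation}
We have $e^{-T}a_j[f]e^T=\La^jf(S+j/2)$. For an even or odd $f$, the polynomial $f(s+j/2)$ is divisible by $h_j$ exactly when $f$ vanishes on $\Omega_j$. Since $\dagger$ preserves each $\La^j\C[S]$, the skew elements of $\cA$ are spanned by the $e^{-T}a_j[f]e^T$ with $(j,f)$ admissible.

\medskip\noindent
\emph{The string equation implies (\ref{Wc}).} The operators $X$, $R$ and $X^\vee R$ preserve $V$, the last because $RV\subset V^\perp$. So $\cA$ preserves $V$. By Proposition \ref{eigen} and (\ref{shift}), $\tau$ is an eigenvector of every admissible $\bW_j[f]$. Homogeneity gives $[\bW_0[s],\bW_j[f]]=-j\bW_j[f]$, so the eigenvalue is zero for $j\neq0$. For $j=0$ it is $c(f)-\hf\chi(f(S))$. Now $R$ acts by $0$ on $V/V^\perp$ and by $\hf$ on $V^\perp/XV$. Lemma \ref{F} applies with $n_0=1$ and $n_1=0$, and comparison of (\ref{Fy}) with (\ref{const}) shows that the eigenvalue is zero.

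\medskip\noindent
\emph{(\ref{Wc}) implies the string equation.} By Proposition \ref{eigen}, every skew element of $\cA$ preserves $V$, and $\chi(S)=2c(s)$. In particular $RV\subset V$. Hence for each $m\in\Z$ the set
\[
J_m=\{g\in\C[s]\;|\;X^mg(R)V\subset V\}
\]
is an ideal. If $g_1\in J_l$ and $g_2\in J_m$, then $g_1(s+m)g_2(s)\in J_{l+m}$. The operator $X^mf(R+m/2)$ is skew when $f(-s)=-(-1)^{pm}f(s)$. Put $h(s)=s(s-\hf)(s-1)$. We claim that $1\in J_1$ and $h\in J_{-1}$.

If $p$ is odd, skew elements of $\cA$ give $1\in J_1$ and $g=h(s)(s-\frac32)(s-2)\in J_{-2}$. So $J_{-1}$ contains $g(s)$ and $g(s+1)$, whose greatest common divisor is $h$.

If $p$ is even, skew elements of $\cA$ give $s+\hf\in J_1$, $s+1\in J_2$ and $h\in J_{-1}$. Then $J_2$ also contains $(s+\frac32)(s+\hf)$, so $1\in J_2$. It follows that $h\in J_1$. Since $h$ is prime to $s+\hf$, we get $1\in J_1$. This proves the claim.

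Thus $XV\subset V$ and $h(R)V\subset XV$, so $R$ is diagonalizable on $V/XV$ with eigenvalues in $\{0,\hf,1\}$. Since $X^\dagger=\pm X$, the operator $X$ also preserves $V^\perp$. Therefore $X=RX-XR$ maps $V$ into $V^\perp$. The equation $\chi(S)=2c(s)$ and the coefficient of $y$ in (\ref{Fy}) give $n_0+n_1=1$. The eigenvalue $0$ already occurs on $V/V^\perp$, so $R=\hf$ on $V^\perp/XV$. This is (\ref{strR}).

\medskip\noindent
\emph{Proof of (b).} By Proposition \ref{eigen} it suffices to show that every $b\in\cD$ with $bV\subset V$ lies in $\cA$. The summands of $\cD=\bigoplus_kz^k\C[S]$ are the eigenspaces of $\mathrm{ad}\,S$, and $S$ preserves $V$. So we may assume that $b=z^kg(S)$, with $g\neq0$ of degree $d$. By (\ref{char}),
\begin{equation}
[V:\La V]=\left\{\begin{array}{ll}1+(N-1)e^{y/2}&\mbox{in type I},\\(N+1)e^{y/2}-e^y&\mbox{in type II}.\end{array}\right.
\label{VLV}
\end{equation}

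The operators that map some subspace of finite codimension in $V$ into $V$ form an algebra containing $b$ and $\La$. Taking $d$ commutators of $b$ with $\La$, we see that it contains $z^{k+dN}$. The image of such a subspace under $z^{k+dN}$ contains elements of every large degree, so it has finite codimension in $V$. Hence $z^{k+dN}V$ is commensurable with $V$, and so is $z^kV$. Applying (\ref{cocycle}) to $z^k\La=\La z^k$ gives
\[
(1-e^{ky/N})[V:\La V]=(1-e^y)[V:z^kV].
\]
At $y=2\pi\sqrt{-1}$ the right side vanishes, while (\ref{VLV}) equals $2\sigma-N\neq0$. Therefore $k=jN$ with $j\in\Z$.

Now (\ref{cocycle}) and (\ref{Smu}) give
\[
e^{-jy}[V:bV]=\frac{1-e^{-jy}}{e^y-1}\,[V:\La V]+r\sum_{g(\mu)=0}e^{\mu y},
\]
where roots are counted with multiplicity. Since $bV\subset V$, no coefficient on the left is negative. So $g(\mu)=0$ whenever $e^{\mu y}$ has a negative coefficient in the first term on the right. By (\ref{VLV}) these $\mu$ are precisely the roots of $h_j$ in (\ref{hj}). Thus $h_j$ divides $g$, and $b\in\cA$.
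\end{proof}

Let us compare (\ref{Wc}) with the earlier constraints. The zero mode of spin two is
\[
\left(\sum_nn(t_n+T_n)\pa_n+\frac{(N-\sigma)(N-2\sigma)}{48}\right)\tau=0 .
\]
This is a similarity equation of the kind studied in \cite{LWZ}, with a prescribed constant.

For the $p$-reduced hierarchy (type I, $N=p\geq3$ odd), $\tau$ is an eigenvector of all the operators $Z^{(m+1)}_{jp}$ of \cite{ST} with $j\geq0$, and (\ref{const}) determines the eigenvalues. In the negative modes the constraints of low spin are absent. The first ones are
\[
\bW_{-1}[s^2(s^2-\tfrac14)]\,\tau=0,\qquad \bW_{-2}[s(s^2-\tfrac14)(s^2-1)]\,\tau=0 .
\]
So the place of $\mathbf{L}_{-1}$, which has $j=-2$, is taken by an operator of spin six. This explains how a string equation can exist without an $\mathbf{L}_{-1}$ symmetry.

For $B_n^{(1)}$ (type II, $N=2n$), the constraint $\bW_{-1}[s]\tau=0$ is the usual string equation. By part (b), the linear Virasoro constraints $\bW_j[s]\tau=0$ fail for every $j\geq1$. The first constraint with $j=1$ is $\bW_1[s(s^2-\frac14)]\tau=0$, which has spin four.

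\section{Grassmannian description of the solutions}
We first show that the two types are dual to each other. For the KP hierarchy this is the $p$-$q$ duality of \cite{FKN2,KM}, which was interpreted as a local Fourier transform in \cite{Luu}. Here the transform must also preserve the bilinear form.

\begin{proposition}\label{dual}
There are an odd polynomial $\tilde T$ of degree $r$ and an isometry $\Phi$ of $H$, preserving leading terms, which induces bijections
\[
\Sigma_{\rm I}(q,\tilde T)\to\Sigma_{\rm II}(N,T),\qquad\Sigma_{\rm II}(q,\tilde T)\to\Sigma_{\rm I}(N,T).
\]
\end{proposition}
\begin{proof}
The map $f(D)\mapsto\sum_{i=0}^{q-1}f(D+i)$ is bijective on $\C[D]$. Solving degree by degree, we therefore find a unique $\zeta\in\cE$ with leading term $z$ such that $\kappa\zeta^q=Y$. The operator $-\zeta^\dagger$ has the same properties, so $\zeta$ is skew. Next, $b=[S,\zeta]+\zeta/q$ satisfies
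\[
\sum_{i=0}^{q-1}\zeta^ib\,\zeta^{q-1-i}=[S,\zeta^q]+\zeta^q=0 .
\]
By the same bijectivity $b$ cannot have a nonzero leading term. Thus $[S,\zeta]=-\zeta/q$.

The map $\Phi_0f=f(\zeta)\cdot1$ is a bijection of $H$ that preserves leading terms, and $\Phi_0z=\zeta\Phi_0$. As $\zeta$ is skew,
\[
(\Phi_0f,\Phi_0g)=(\rho f,g),\qquad\rho(z)=\sum_{k\geq0}(\zeta^k\cdot1,1)z^{-k},
\]
and $\rho=1+O(z^{-2})$ is even. So $\Phi=\Phi_0\rho^{-1/2}$ is an isometry with $\Phi z=\zeta\Phi$. The operator $\Phi^{-1}S\Phi+D/q$ is continuous in the $z^{-1}$-adic topology, is skew, and commutes with $z$. Hence it is multiplication by an odd series, whose leading term is $\kappa z^r$. We remove the negative part of this series by replacing $\Phi$ with $\Phi e^\theta$ for a suitable odd $\theta\in H_-$. Then
\[
\Phi^{-1}S\Phi=-\frac1q(D+z\tilde T')
\]
for an odd polynomial $\tilde T$ of degree $r$. Let $\tilde\La$ and $\tilde Y$ be the operators attached to $(q,\tilde T)$. From $Y=\kappa\zeta^q$ and $\La=Y^{-1}(S+\hf)$ we get
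\[
\Phi^{-1}Y\Phi=\kappa\tilde\La,\qquad\Phi^{-1}\La\Phi=-\kappa^{-1}\tilde Y .
\]
Finally, $\Phi$ preserves $H_-$ and the form. So it permutes $Gr^B$ and satisfies $(\Phi V)^\perp=\Phi V^\perp$.
\end{proof}

A point $V\in Gr^B$ is determined by the coefficients of its basis $v_j=\pi_Vz^j$, $j\geq0$, which we call its coordinates. We solve for them degree by degree in the principal gradation. This is the dressing method of \cite{DS}, which was applied to topological solutions of untwisted type in \cite{CW}.

\begin{theorem}\label{exist}
Let $T$ be any odd polynomial of degree $r=N+q$, where $\gcd(N,q)=1$. Put $p=N$ in type I and $p=q$ in type II, and let
\[
\ell=\left\lfloor\frac{p-1}2\right\rfloor,\qquad d=\ell\,(r-1-2\ell).
\]
Then there is a bijection from $\C^d$ onto the set of solutions of that type, under which the coordinates of $V$ are polynomials. In particular, solutions exist.
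\end{theorem}
\begin{proof}
By Proposition \ref{dual} it suffices to treat type I, so $p=N$.

\medskip\noindent
\emph{Step 1: linear algebra.} Let $\fg_k$ be the space of operators $z^kf(D)$, where now $f$ is an $N$-periodic function on $\Z$ with
\[
f(-j-k)=-(-1)^kf(j).
\]
These are the skew operators of degree $k$ that commute with $\La$, so $[\fg_k,\fg_l]\subset\fg_{k+l}$. Counting the orbits of $j\mapsto-j-k$ on $\Z/N$ gives $\dim\fg_k=\ell+1$ for odd $k$ and $\dim\fg_k=\ell$ for even $k$.

For $k\geq1$, let $\fn_k\subset\fg_{-k}$ consist of the elements that preserve $H_+$. It is defined by $f(0)=\cdots=f(k)=0$. For $m\in\Z$, let $\fu_m\subset\fg_m$ consist of the elements that map $zH_+$ into $\La H_+$. It is defined by $f(j)=0$ for $1\leq j\leq N-1-m$, and it vanishes for $m\leq0$. For $k\geq1$, both $\fn_k$ and $\fg_k/\fu_k$ can be identified with the functions on a string of $\max(N-1-k,0)$ points that are symmetric ($k$ odd) or antisymmetric ($k$ even). Their common dimension is
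\[
d_k=\max(\ell-\lfloor k/2\rfloor,0),\qquad\mbox{and}\qquad\sum_{k=1}^{r-1}d_k=\ell^2 .
\]
Put $\fh_k=\C z^{-k}$ for odd $k>0$, and $\fh_k=0$ for all other $k$. For $k\geq1$ choose $\fm_k$ with $\fg_{-k}=\fn_k\oplus\fh_k\oplus\fm_k$. Then $\dim\fm_k=\ell-d_k$.

\medskip\noindent
\emph{Step 2: the condition $\La V\subset V^\perp$.} We claim that the points $V\in Gr^B$ with $\La V\subset V^\perp$ are exactly the spaces
\begin{equation}
V=gH_+,\qquad g=e^\theta e^u,\qquad\theta=\sum_{k\geq1}\theta_k,\quad u=\sum_{k\geq1}u_k,
\label{param}
\end{equation}
with $\theta_k\in\fh_k$ and $u_k\in\fm_k$, and that $V$ determines $\theta$ and $u$. Such a space has the required properties, because $g$ is an isometry that commutes with $\La$ and preserves $H_-$.

For the converse, say that $V$ has depth $k$ if $v_j=z^j+O(z^{j-k})$ for all $j$. Every $V$ has depth $1$, and only $H_+$ has every depth. Suppose that $V$ has depth $k$ and $\La V\subset V^\perp$. Write $v_j=z^j+\alpha_jz^{j-k}+\cdots$ for $0\leq j<k$, and put $\alpha_k=-(-1)^k\alpha_0$. Then $\varepsilon(v_j)=(v_0,v_j)$ vanishes for $0<j<k$ and equals $-\alpha_k$ for $j=k$. For $0<j<k$, the equation $(v_j,v_{k-j})=0$ gives
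\[
\alpha_{k-j}=-(-1)^k\alpha_j .
\]
If $j+N<k$, then $\La v_j=v_{j+N}$. If $j+N=k$, then $\La v_j=v_k+\alpha_jv_0$, and $\varepsilon$ vanishes on this vector. In both cases $\alpha_{j+N}=\alpha_j$. Hence there is a unique $\omega=z^{-k}f(D)\in\fh_k\oplus\fm_k$ with $f(j)=\alpha_j$ for $0\leq j\leq k$. If $g'=1+\omega'+(\mbox{terms of degree}<-k)$ is an isometry with $\omega'\in\fh_k\oplus\fm_k$, then $g'^{-1}V$ has depth $k+1$ exactly when $\omega'=\omega$.

Let $g_k$ be obtained from $g$ by truncating $\theta$ and $u$ after the $k$-th term, with $g_0=1$. Then $g_{k-1}^{-1}g_k=1+\theta_k+u_k+\cdots$. By induction, there is a unique sequence $(\theta_k,u_k)$ for which $g_k^{-1}V$ has depth $k+1$ for every $k$. All terms of $g^{-1}g_k-1$ have degree $<-k$, so this property is equivalent to $g^{-1}V=H_+$. The claim follows.

\medskip\noindent
\emph{Step 3: the condition $YV^\perp\subset V$.} For the space (\ref{param}) this condition says that $g^{-1}Sg-\hf$ maps $zH_+$ into $\La H_+$. Write
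\[
g^{-1}Sg=e^{-u}\left(S+\frac{z\theta'}N\right)e^u=\frac DN+\sum_{m\leq r}s_m,\qquad s_m\in\fg_m .
\]
Let $s^*=f(D)\in\fg_0$ be given by $f(0)=0$ and $f(j)=\hf-j/N$ for $0<j<N$. The condition becomes
\begin{equation}
s_m-\delta_{m,0}\,s^*\in\fu_m\quad\mbox{for all }m\leq r .
\label{graded}
\end{equation}
It is automatic for $m=r$, since $r>N$. For $m=r-k$ with $k\geq1$ we have
\[
s_m=\kappa[z^r,u_k]+\frac mN\theta_{-m}+\cdots,
\]
where $\theta_i=0$ for $i\leq0$, and the dots stand for a polynomial in the $u_i$ with $i<k$ and the $\theta_i$ with $i<-m$. We show that the linear part
\begin{equation}
\fm_k\oplus\fh_{-m}\longrightarrow\fg_m/\fu_m
\label{lin}
\end{equation}
is surjective.

We have $[z^r,z^{-k}f(D)]=z^m(f(D)-f(D+r))$, and $r$ generates $\Z/N$. So on periodic functions the image of $\mathrm{ad}\,z^r$ consists of those of mean zero. Since $\mathrm{ad}\,z^r$ commutes with $\dagger$, it maps $\fg_{-k}$ onto the elements of mean zero in $\fg_m$. It annihilates $\fh_k$. It maps $\fn_k$ into $\fu_m$, because $z^rH_+\subset\La H_+$ and $\fn_k$ preserves both $H_+$ and $\La H_+$. Hence the image of (\ref{lin}) contains the classes of all elements of mean zero.

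For even $m$, every element of $\fg_m$ has mean zero. For odd $m<0$, the element $z^m\in\fh_{-m}$ has nonzero mean. For odd $m>0$, the indicator function of $\{0,-m\}\subset\Z/N$ gives an element of $\fu_m$ with nonzero mean. So (\ref{lin}) is always surjective.

The equations (\ref{graded}) can therefore be solved successively for $k=1,2,\dots$. At each step the general solution is a polynomial in the earlier unknowns plus an arbitrary element of the kernel of (\ref{lin}). By Step 1 this kernel has dimension $\ell-d_k-d_{r-k}$ for $k<r$, and it is zero for $k\geq r$. The total number of free parameters is $\ell(r-1)-2\ell^2=d$. Since $g$ is unitriangular, the coordinates of $gH_+$ are polynomials in these parameters.
\end{proof}

For the $p$-reduced BKP hierarchy we get $d=(p-1)q/2$. When $(p,q)=(3,2)$ this is $2$, in agreement with the Painlev\'e equation of section 4.

When $p\leq2$ the coprimality condition is automatic, because $r$ is odd, and the solution is unique. In type I it is $V=H_+$, which satisfies the two inclusions by inspection, so $\tau=1$. In type II we obtain one solution for each $N$ and $T$, with $q=1$ for even $N$ and $q=2$ for odd $N$. At the topological point $T=Nz^r/r$ it obeys a recursion of the kind found for the Kontsevich-Witten tau function in \cite{A11}.

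\begin{corollary}\label{top}
Let $q\in\{1,2\}$ be such that $r=N+q$ is odd. Let $T=Nz^r/r$, so that $Y=z^q+z^{-N}(D/N-\hf)$, and let $\zeta=Y^{1/q}$ be as in Proposition \ref{dual}. Then
\[
K:=q(\zeta^r-S)=D+\sum_{k\geq1}K_k,\qquad K_k\in z^{-kr}\C[D],
\]
and for $q=1$ the sum stops at $k=N$. The tau function of the solution of type II is the only series in $\C[[t]]$ with $\hat K\tau=0$ and $\tau(0)=1$. Explicitly, $\tau=\sum_{n\geq0}\tau_n$, where
\[
\tau_0=1,\qquad\tau_n=-\frac1{nr}\sum_{k=1}^n\hat K_k\tau_{n-k}.
\]
\end{corollary}
\begin{proof}
The construction of $\zeta$ produces only terms of degree $1-kr$, and it begins with
\[
\zeta=z+z^{1-r}\left(\frac D{Nq}+\mbox{const}\right)+\cdots .
\]
Hence $\zeta^r=z^r+rD/(Nq)+\mbox{const}+\cdots$, while $S=z^r+D/N$. The constant vanishes because $\zeta^r$ is skew. This gives the stated form of $K$. For $q=1$ the lowest term of $\zeta^r=Y^r$ has degree $-Nr$.

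The solution is $V=\Phi H_+$, so $\zeta V=\Phi zH_+\subset V$. Therefore $KV\subset V$, and $\hat K\tau\in\C\tau$ by Proposition \ref{eigen}. The operator $\hat D$ multiplies a homogeneous polynomial by its degree, and $\hat K_k$ raises the degree by $kr$. So $\hat K\tau$ vanishes at $t=0$, and thus $\hat K\tau=0$. The homogeneous parts of this equation give both the recursion and the uniqueness.
\end{proof}

For example, if $N=2$ then $K_1=\frac14z^{-3}(3D^2-9D+5)$ and $\hat K_1\cdot1=\frac18t_1^3+\frac38t_3$. Hence
\[
\tau=1-\frac{t_1^3}{24}-\frac{t_3}8+\cdots .
\]
The same two coefficients follow from $\bW_{-1}[s]\tau=0$ and $\bW_0[s]\tau=0$, since (\ref{const}) gives $c(s)=\frac18$.

\section{Concluding Remarks}
The $p$-reduced BKP hierarchy admits no string equation between two differential operators. Once a single factor $\pa^{-1}$ is allowed, the main features of the KP theory are recovered: solutions exist, there is a $p$-$q$ duality, and the string equation is equivalent to $W$-constraints. In the situation of Theorem \ref{main}(b), the stabilizer of a solution in $\cD$ is generated by the three operators $X$, $S$ and $X^\vee S$.

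We assumed that $P$ has positive order, except in Theorem \ref{nogo} and Corollary \ref{nogo2}. Coprimality was used only for Theorem \ref{exist}, and we have not determined for which $T$ solutions exist without it. For odd $N$, Corollary \ref{top} provides a natural candidate for the topological solution of the twisted hierarchy $A_N^{(2)}$. Whether its coefficients have an enumerative meaning, as they do for $B_n^{(1)}$ \cite{LRZ}, is not addressed here.

\end{document}
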